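\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Axial stripes, time-of-flight detection of order and optimal Bragg thermometry in weakly interacting mixtures of light and heavy fermionic atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of trapped Falicov--Kimball mixtures have suggested that density waves of the heavy atoms show up in Bragg scattering, which can then serve as a thermometer, but not in the momentum distribution of the light atoms. We treat both probes rigorously for large traps and weak interaction $U$. The method is a proof that the Lindhard pair interaction gives the free energy up to $o(U^2)$ per site, for all heavy-atom configurations and down to zero temperature. We find that the tail of the momentum distribution is an explicit transform of the Bragg pattern, from which peak weights can be recovered even in a harmonic trap. We prove that axial stripes, with peaks at $(\pi,0)$ and $(0,\pi)$, form in an open region of the phase diagram, with a defect density that vanishes as $U$ and $T/U^2$ tend to zero. In a shallow trap one weighted Bragg intensity, together with the density profile, determines the temperature. It does so with the best error exponent available to any measurement on the mixture.
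\end{abstract}

\maketitle

\section{Introduction}

The momentum distribution of a cold gas is easy to measure. In a trap, however, it superposes many local Fermi seas, and it is not obvious what it retains about spatial order. Ma\'ska, Lema\'nski, Williams and Freericks \cite{MLWF} studied this question for light and heavy fermions described by the Falicov--Kimball model \cite{FK}. They used Monte Carlo simulations and a local density approximation (LDA) restricted to unit cells of at most four sites. They found no signal of density-wave order in the momentum distribution. They did find Bragg peaks of checkerboard and axial stripe phases, and they proposed the peak weights as a thermometer, to be calibrated numerically.

Rigorous results on the square lattice cover the checkerboard at half filling \cite{KL}, neutral diagonal phases at strong coupling \cite{Kennedy}, and segregation at strong coupling \cite{FLU}. Axial stripes have been obtained from restricted phase diagrams \cite{LFB}, and proved in models with added interactions \cite{DJ}. We know of no proof for the original model. Weak-coupling expansions have been carried out for periodic configurations in one dimension \cite{FGM}. In higher dimensions, second-order perturbation theory has been justified for a fixed integrable potential \cite{FLLS}, which is not enough to minimize over configurations of positive density. As for detection, order is known to affect noise correlations \cite{ADL} and to produce shadow bands \cite{KS}. Its effect on the momentum distribution has been computed in mean-field theory for dipolar stripes \cite{BB}.

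Here we work at weak coupling and allow all configurations. We show that the mean momentum distribution does determine Bragg peak weights (Theorem~\ref{tof}), that axial stripes occur (Theorem~\ref{stripes}), and that Bragg thermometry is optimal (Theorem~\ref{thermo}). These results rest on a uniform version of second-order perturbation theory (Theorem~\ref{pair}).

Section II defines the model and proves Theorem~\ref{pair}. Section III treats the two probes, and Section IV summarizes the results and their limits.

\section{The model and method}

We set the hopping, the lattice constant and $k_B$ to one. On a square of $N=L^2$ sites with hard walls,
\begin{equation}
{\cal H}=-\sum_{\langle i,j\rangle}(c_i^\dagger c_j+c_j^\dagger c_i)+\sum_i\big[V(\tfrac iL)-\mu^l+Uw_i\big]c_i^\dagger c_i+\sum_i\big[V^h(\tfrac iL)-\mu^h\big]w_i .
\end{equation}
Here $w_i\in\{0,1\}$ counts heavy atoms, $U>0$, and the traps are continuous functions of $x=i/L\in[-\frac12,\frac12]^2$. We write
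\[
u=U/2,\qquad s_i=2w_i-1,\qquad \varepsilon_k=-2\cos k_1-2\cos k_2,\qquad \int_k=\int\frac{d^2k}{(2\pi)^2}.
\]
Let $n_0(\mu)$ and $e_0(\mu)$ be the density and grand-canonical energy per site of the free Fermi sea. The local chemical potential, and the bare and scaled Hartree fields on the heavy atoms, are
\begin{equation}
\mu(x)=\mu^l-u-V(x),\qquad b(x)=\tfrac12[V^h(x)-\mu^h],\qquad \eta(x)=\frac{b(x)+u\,n_0(\mu(x))}{u^2}.
\end{equation}
The temperature is $T=\theta u^2$, with $\theta$ in any fixed bounded range. \emph{We always let $L\to\infty$ first and $u\to0$ second.} The letters $C,c$ denote positive constants independent of $u$ and of the configuration.

We consider two kinds of trap.
\begin{itemize}
\item \emph{Harmonic.} Here $V=\kappa|x|^2$ and $V^h=\kappa^h|x|^2$, with $\kappa,\kappa^h,\mu^l,\mu^h$ fixed. The circle $V^h=\mu^h>0$ lies inside the square, and $\mu_*=\mu^l-\kappa\mu^h/\kappa^h\in(-4,0)$. Put $\mu_{\max}=\mu^l$ and ${\cal A}=u^2$.
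\item \emph{Shallow.} Here $\mu(x)\to\mu_*\in(-4,0)$ and $\eta(x)\to\eta_*(x)$ uniformly. Examples are the flat box, and traps $V=uv(x)$, $V^h=u^2v^h(x)$ with $\mu^h$ tuned. Put $\mu_{\max}=\mu_*$ and ${\cal A}=1$.
\end{itemize}

The two observables are
\begin{equation}
n(k)=\frac1N\sum_{i,j}\langle c_i^\dagger c_j\rangle e^{ik\cdot(i-j)},\qquad
{\cal S}_L(dq)=\frac1N\Big|\sum_is_ie^{iq\cdot i}\Big|^2\frac{d^2q}{(2\pi)^2}.
\end{equation}
The first is the momentum distribution with the Wannier envelope removed. The second is a probability measure. Away from $q=0$ and for large $L$, it is four times the Bragg intensity of the heavy atoms.

\medskip
\emph{The large-trap limit.} Let $\nu$ be a translation-invariant ensemble of configurations on $\mathbb Z^2$, with expectation $\E$. Let $m=\E s_0$, let $\sigma$ be its entropy per site, and define its structure factor by $\E s_0s_r=\int e^{iq\cdot r}S(dq)$.

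For translation-covariant operators, $\tau(A)=\E A(0,0)$ is a trace, with norm $\|A\|_2^2=\tau(A^*A)$. For functions $a,a'$ of momentum,
\begin{equation}\label{two}
\tau(a\,s\,a's)=\int S(dq)\int_ka(k)a'(k+q).
\end{equation}
Put $h_0=\varepsilon-\mu$, $h=h_0+us$, $\phi_T(E)=-T\ln(1+e^{-E/T})$ and $\phi_0(E)=\min(E,0)$. The local free energy is
\begin{equation}
{\cal F}(\nu)=\tau\phi_T(h)+bm-T\sigma .
\end{equation}

The LDA is exact as $L\to\infty$, by the following standard argument. Add to the energy a term $\sum_ig(i/L,s_{i+\cdot})$ with $g$ continuous. Approximate $\phi_T$ uniformly by polynomials and $g$ by local functions. Up to an arbitrarily small error per site, this gives a finite-range classical model with slowly varying coefficients. Cut it into cells and use the Gibbs variational principle \cite{Israel} in each. The result is
\begin{equation}\label{lda}
\frac{\text{free energy}}{N}\to\int dx\,f_x(g)+\text{const},\qquad f_x(g)=\min_\nu\,[{\cal F}_x(\nu)+\E g(x,\cdot)].
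\end{equation}

Along a subsequence, the configuration seen from sites near $Lx$ has a translation-invariant limiting law $\nu_x$. Jensen's inequality and (\ref{lda}) give $\E_{\nu_x}g\ge f_x(g)-f_x(0)$ for almost every $x$ and all $g$. Since ${\cal F}_x$ is affine and lower semicontinuous, convex duality shows that $\nu_x$ minimizes ${\cal F}_x$.

The mean of ${\cal S}_L$ tends to $\int dx\,S_x$. We remove the forward peak and normalize:
\begin{equation}
\bar{\cal S}={\cal A}^{-1}\int dx\,(S_x-m_x^2\delta_0).
\end{equation}
We write ${\cal S}_*$ for any weak limit point of $\bar{\cal S}$ as $u\to0$. Its atoms at $q\neq0$ are the \emph{Bragg peaks}.

\medskip
\emph{The Lindhard function.} For $-4<\mu<0$ the Fermi curve is a closed analytic curve bounding a disc, and $\nabla\varepsilon\ne0$ on it. It differs from its translate by any $q\ne0$. By analyticity, therefore:
\begin{center}
(T)\quad The Fermi curve meets each nontrivial translate in finitely many points.
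\end{center}
The Lindhard function is
\begin{equation}\label{lind}
\chi_\mu(q)=\int_k\frac{\Theta(\mu-\varepsilon_k)-\Theta(\mu-\varepsilon_{k+q})}{\varepsilon_{k+q}-\varepsilon_k}
=\int_0^1d\alpha\int_k\delta\big(\mu-(1-\alpha)\varepsilon_k-\alpha\varepsilon_{k+q}\big).
\end{equation}
The second form also defines it at $q=0$. Up to a shift of $k$, the interpolated band is that of a lattice with hoppings
\[
r_j=\sqrt{1-(1-\lambda^2)\sin^2(q_j/2)},\qquad \lambda=|1-2\alpha| .
\]
With $e=|\mu|/2$, its density of states is
\[
\frac1{2\pi^2}\int\frac{dt}{\sqrt{(r_1^2-t^2)(r_2^2-(e-t)^2)}},
\]
taken over the interval where both factors are positive. This is a complete elliptic integral, and so
\begin{equation}\label{ell}
\chi_\mu(q)=\frac1{2\pi^2}\int_0^1\frac{\Theta(y)\,{\rm Re}\,K(y)}{\sqrt{r_1r_2}}\,d\lambda,\qquad y=\frac{(r_1+r_2)^2-e^2}{4r_1r_2}.
\end{equation}
Here $K(y)=\int_0^{\pi/2}(1-y\sin^2\varphi)^{-1/2}d\varphi$, and ${\rm Re}\,K(y)=K(1/y)/\sqrt y$ for $y>1$.

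\begin{lemma}\label{cont}
For $-4<\mu<0$, $\chi_\mu(q)$ is jointly continuous in $(\mu,q)$ and is not constant in $q$.
\end{lemma}

\pf Where $y>0$ we have $r_1r_2\ge e\lambda/2$. The only other singularity is a logarithm of $|1-y|\ge e|e-\Delta|/4$, where $\Delta=|r_1-r_2|$. Differentiation gives $d\Delta/d(\lambda^2)\le-\Delta$. Hence $\{\lambda:|\Delta-e|<t\}$ has measure at most $C\sqrt t$.

The integrand of (\ref{ell}) is therefore bounded in $L^{3/2}(d\lambda)$, locally uniformly in the parameters. It is continuous in them for almost every $\lambda$, which proves continuity.

For small $q_1=q_2$, so that $r_1=r_2=r>e/2$, the integrand equals $\int_0^{\pi/2}(r^2\cos^2\varphi+\frac14e^2\sin^2\varphi)^{-1/2}d\varphi$. This decreases strictly in $r$, so $\chi_\mu(q)>\chi_\mu(0)$. \eop

\emph{The pair interaction.} Our method is the following theorem.

\begin{theorem}\label{pair}
Uniformly in $\nu$, and in $\mu$ in compact subsets of $(-4,0)$,
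\begin{equation}\label{main}
{\cal F}(\nu)=e_0(\mu)+u^2\Big[\eta m-\frac12\int\chi_\mu(q)S(dq)-\theta\sigma+o(1)\Big].
\end{equation}
\end{theorem}

The quadratic term is the familiar Ruderman--Kittel interaction; the new point is the error bound. There is no gap and $T\ll u$, so the perturbation series does not converge. By power counting, every order contributes $O(u^2)$ from frequencies $\omega\sim u$.

The next lemma removes these contributions. It extends the known cancellation of forward-scattering loops \cite{NM} to arbitrary bounded static potentials. Let $G=(z-h_0)^{-1}$. The density of states is smooth near $\mu$, so for ${\rm Im}\,z=\omega>0$ and small ${\rm Re}\,z$,
\begin{equation}\label{G}
|\tau G|\le C,\qquad \|G\|\le1/\omega,\qquad\|G\|_2^2\le C/\omega .
\end{equation}
H\"older's inequality then gives $|\tau((Gs)^n)|\le C\omega^{1-n}$ for $n\ge2$.

\begin{lemma}\label{loop}
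For each $n\ge3$ and $z=i\omega$, we have $\tau((Gs)^n)=o(\omega^{1-n})$ as $\omega\to0$, uniformly in $\nu$ and locally uniformly in $\mu$.
\end{lemma}

\pf Put $B=\omega G$, so that $\|B\|\le1$ and $\|B\|_2^2\le C\omega$. We must show that $\tau((Bs)^n)=o(\omega)$. Use a smooth partition of unity in momentum to write $B=\sum_jB_j$, with supports of diameter less than $\delta=\delta(n)$. Consider one term $\tau(B_{j_1}s\cdots B_{j_n}s)$.

Suppose first that two cyclically consecutive supports are at distance at least $\delta$. By (\ref{two}), that pair satisfies
\[
\|B_jsB_l\|_2^2\le\sup_{|q|\ge\delta}\int_k|B(k)|^2|B(k+q)|^2 .
\]
The measure $\omega^{-1}|B(k)|^2dk$ converges weakly to $\pi\delta(\varepsilon_k-\mu)dk$. Also, $|B(k+q)|\le\omega/t$ outside the set $|\varepsilon_{k+q}-\mu|\le t$. By (T) and compactness, the limiting measure of that set tends to zero with $t$, uniformly for $|q|\ge\delta$. So the supremum is $o(\omega)$. A third factor $B$ supplies $\|B\|_2\le C\omega^{1/2}$, and the term is $o(\omega)$.

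Otherwise all supports lie in a disc of radius $2n\delta$. If the disc stays at distance $\delta$ from the Fermi curve, the term is $O(\omega^n)$. If not, then for small $\delta$ one of $\pm\partial_1\varepsilon,\pm\partial_2\varepsilon$ is at least $c$ on the disc. Say $\partial_1\varepsilon\ge c$.

Write $B_j=\sum_rB_j^{(r)}$, where $B_j^{(r)}$ shifts the first coordinate by $r$. Its norm is the supremum over $k_2$ of $|\int e^{ik_1r}B_j(k)\,dk_1/2\pi|$. This is at most $C\omega\ln(1/\omega)$ for every $r$.

For $r\le0$, insert $G=-i\int_0^\infty e^{-\omega t-it(\varepsilon_k-\mu)}dt$. The $k_1$-derivative of the phase has modulus at least $|r|+ct$. Repeated integration by parts gives $\|B_j^{(r)}\|\le C_M\omega(1+|r|)^{-M}$ for every $M$.

Only shifts with sum zero contribute to the trace. If the largest of them has modulus $\rho$, one of them is at most $-\rho/n$. The sum over shifts therefore converges, and the term is $O(\omega^n\ln^n(1/\omega))=o(\omega)$. \eop

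\noindent\emph{Proof of Theorem~\ref{pair}.} Let ${\cal N},{\cal N}_0$ be the integrated densities of states of $h,h_0$. By the min-max principle,
\begin{equation}\label{ids}
{\cal N}_0(E-u)\le{\cal N}(E)\le{\cal N}_0(E+u).
\end{equation}
Since $0\le\phi_0-\phi_T\le Te^{-|E|/T}$, replacing $\phi_T$ by $\phi_0$ costs at most $CT(T+u)=O(u^3)$.

Put $\Lambda(z)=\tau\ln(z-h)-\tau\ln(z-h_0)$. The identity $\pi|E|=\int_0^\infty\ln(1+E^2/\omega^2)\,d\omega$ gives
\begin{equation}\label{om}
\tau\phi_0(h)-e_0=\frac{um}2-\frac1\pi\int_0^\infty{\rm Re}\,\Lambda(i\omega)\,d\omega .
\end{equation}
Define $R$ by
\[
\Lambda=-um\,\tau G-\tfrac12u^2\tau((Gs)^2)+R.
\]
For ${\rm Im}\,z>u$ we have $R=-\sum_{n\ge3}u^n\tau((Gs)^n)/n$. Hence $|R(i\omega)|\le Cu^3/\omega^2$ for $\omega\ge2u$.

By (\ref{ids}), $|{\cal N}-{\cal N}_0|\le Cu$ near $E=0$, and $\int|{\cal N}-{\cal N}_0|\,dE\le2u$. For small $|z|$ it follows that
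\begin{equation}\label{der}
|\Lambda'(z)|\le\int\frac{|{\cal N}-{\cal N}_0|}{|z-E|^2}\,dE\le\frac{Cu}{{\rm Im}\,z}.
\end{equation}
With (\ref{G}), this shows that the analytic functions $\zeta\mapsto R(u\zeta)/u$ have locally bounded derivatives in the upper half plane, uniformly in $u$, $\mu$ and $\nu$.

On the ray $\zeta\in i[2,\infty)$ these functions tend to zero, by Lemma~\ref{loop} and dominated convergence of the series. By Vitali's theorem they tend to zero locally uniformly in the whole half plane, along any sequence of $(u,\mu,\nu)$ with $u\to0$. This includes the region where the series need not converge.

Fix $M\ge2$ and put $\gamma=u/M$. Splitting the integral at $Mu$ gives
\[
\int_\gamma^\infty|R(i\omega)|\,d\omega\le o(u^2)+Cu^2/M .
\]
From (\ref{der}) and $|\Lambda(2iu)|\le Cu$ we get
\[
\int_0^\gamma|\Lambda(i\omega)|\,d\omega\le Cu^2(\ln M)/M .
\]

It remains to integrate the two explicit terms over $\omega>\gamma$. The first, together with $um/2$, gives $umn_0+O(u\gamma)$. For the second, Feynman's parametrization and (\ref{lind}) give
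\[
\int_kG(k)G(k+q)=\int\frac{\chi_E(q)\,dE}{(z+\mu-E)^2}.
\]
Its contribution to (\ref{om}) is therefore
\[
-\frac{u^2}2\int S(dq)\int dE\,\frac{\gamma/\pi}{(E-\mu)^2+\gamma^2}\,\chi_E(q).
\]
Since $\int\chi_E(q)\,dE=1$, Lemma~\ref{cont} shows that the inner integral tends to $\chi_\mu(q)$ uniformly. Let $u\to0$ and then $M\to\infty$. \eop

\section{Results}

We first locate the atoms that scatter. Below, $\sigma_2(p)$ is the binary entropy. It satisfies
\begin{equation}\label{ent}
\sigma_2(p)\le yp+e^{-y}\qquad(y>0).
\end{equation}

\begin{lemma}\label{ring}
In a harmonic trap, $\int dx\,(1-m_x^2)\le Cu^2$. All but $O(e^{-c/u})$ of this integral comes from the ring $|b|\le2u$, on which $\mu(x)=\mu_*+O(u)$. In particular, $\bar{\cal S}$ has bounded mass in both kinds of trap.
\end{lemma}

\pf Adding a heavy atom changes the free energy by an amount in $[2b,2b+2u]$. Outside the ring, the minority value of $s_i$ therefore has probability at most $e^{-2u/T}$. Inside the ring we use
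\begin{equation}\label{LT}
\tau\phi_0(h)\ge e_0(\mu-um)-Cu^2(1-m^2).
\end{equation}
This is a lattice version of the inequality of Frank, Lewin, Lieb and Seiringer \cite{FLLS}, and we follow their proof.

Put $\bar h=h_0+um$ and $v=u(s-m)$. Let $P_\pm=\Theta(\pm\bar h)$ and $\Gamma=\Theta(-h)-P_-$, and let $\Gamma_{\pm\pm}$, $\Gamma_{\pm\mp}$ be the blocks of $\Gamma$. Then $\Gamma^2=\Gamma_{++}-\Gamma_{--}$, and
\[
\tau\phi_0(h)-e_0(\mu-um)={\cal T}+\tau(v\Gamma),\qquad{\cal T}=\tau(|\bar h|\Gamma^2).
\]

For $A=\Gamma_{++}$ or $-\Gamma_{--}$, put $\rho=A(0,0)$. Let $\rho_t$ be the same matrix element after projecting on $|\bar h|>t$. As $0\le A\le1$, the triangle inequality gives $\sqrt\rho\le\sqrt{\rho_t}+\sqrt{Ct}$. Hence ${\cal T}\ge\int_0^\infty\E\rho_t\,dt\ge c\,\E\rho^2$.

For the off-diagonal block, apply the Cauchy--Schwarz inequality with the positive map $Y\mapsto|\bar h|Y+Y|\bar h|$. With (\ref{two}) and (\ref{lind}), this gives $|\tau(v\Gamma_{+-})|^2\le{\cal T}\,\|\chi\|_\infty\,\tau(v^2)$. So $|\tau(v\Gamma)|^2\le C{\cal T}\tau(v^2)$, which proves (\ref{LT}).

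Now let $\eta>0$ and $p=(1+m)/2$; the case $\eta<0$ is symmetric. The two uniform configurations differ in ${\cal F}$ by $2u^2\eta+O(u^3)$, and $e_0(\mu-um)$ is concave in $m$. Comparing a minimizer with $s\equiv-1$ gives
\[
(2\eta-C)p\le\theta\sigma_2(p)+Cu.
\]
By (\ref{ent}), $p\le C(e^{-c\eta}+u)/\eta$ for large $\eta$. On the ring, $|\eta|\le C/u$ and the area element is at most $Cu^2d\eta$. Integration finishes the proof. \eop

\subsection{Momentum distribution of the light atoms}

The trap spreads the Fermi edge over a wide range of energies. By Lemma~\ref{ring}, however, the heavy atoms scatter only where the local Fermi energy is close to $\mu_*$. Each Bragg peak therefore produces a sharp shadow of a single Fermi curve.

\begin{theorem}\label{tof}
Let $T>0$, and let $a(k)$ be smooth and supported in $\{\varepsilon_k>\mu_{\max}\}$. In both kinds of trap,
\begin{equation}\label{tail}
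\int_ka(k)n(k)={\cal A}u^2\Big[\int{\cal K}_a(q)\,\bar{\cal S}(dq)+o(1)\Big],\qquad
{\cal K}_a(q)=\int_k\frac{a(k)\,\Theta(\mu_*-\varepsilon_{k+q})}{(\varepsilon_k-\varepsilon_{k+q})^2}.
\end{equation}
Suppose the curve $\varepsilon_{k+q_0}=\mu_*$ enters the region $\varepsilon_k>\mu_{\max}$. Then the filters $a_\delta$ of (\ref{filter}) satisfy
\begin{equation}\label{inv}
{\cal S}_*(\{q_0\})=\lim_{\delta\to0}\lim_{u\to0}\frac1{{\cal A}u^2}\int_ka_\delta(k)n(k),
\end{equation}
where $u\to0$ along the sequence that defines ${\cal S}_*$.
\end{theorem}

In a shallow trap every $q_0\neq0$ meets this condition. In a harmonic trap $(\pi,0)$ and $(0,\pi)$ meet it whenever $\mu^l<\mu_*+4$.

\medskip
\pf As $L\to\infty$, the left side of (\ref{tail}) becomes $\int dx\,\tau_x(af(h))$, where $f$ is the Fermi function. By linearity we may take $a=\alpha^2$ with $\alpha$ smooth. Choose $\Delta>0$ such that $\varepsilon_k-\mu(x)\ge\Delta$ on its support, for all $x$ and small $u$.

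Put $P=\Theta(\Delta/2-h)$, $\bar h=h_0+um$ and $s'=s-m$. Integrating the $t$-derivative of $e^{th}P\alpha e^{-t\bar h}$ gives the exact identity
\[
P\alpha=-u\int_0^\infty e^{th}Ps'\alpha\,e^{-t\bar h}\,dt .
\]
Since $\|f(h)(1-P)\|\le e^{-\Delta/2T}$, it follows that
\[
\tau(af(h))=u^2\int_0^\infty t\,dt\sum_rA_t(0,r)\,\E\big[s'_0s'_rB_t(r,0)\big]+O(e^{-\Delta/2T}),
\]
where $A_t=ae^{-t\bar h}$ and $B_t=f(h)Pe^{th}$. We have the bounds
\[
\sum_r|A_t(0,r)|\le C(1+t)^2e^{-t(\Delta-u)},\qquad\|B_t\|\le e^{t\Delta/2},\qquad\E|s_0's_r'|\le1-m^2.
\]
So the main term is at most $Cu^2(1-m^2)$. In a harmonic trap, points outside the ring are therefore negligible.

On the ring, and everywhere in a shallow trap, $h$ tends in norm to $h_*=\varepsilon-\mu_*$. This operator has no eigenvalues. Hence $B_t(r,0)$ tends to $[\Theta(-h_*)e^{th_*}](r,0)$, uniformly in the configuration. Dominated convergence and (\ref{two}) give
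\[
\tau(af(h))=u^2\int{\cal K}_a\,d(S-m^2\delta_0)+o(u^2)(1-m^2)+O(e^{-\Delta/2T}).
\]
Integrating over $x$ and using Lemma~\ref{ring} proves (\ref{tail}).

For the inversion, take a smooth bump $\beta_0(k)\ge0$ supported in $\varepsilon_k>\mu_{\max}$, normalized by
\[
\int_k\beta_0(k)\,\delta(\varepsilon_{k+q_0}-\mu_*)\,(\varepsilon_k-\mu_*)^{-2}=1.
\]
Take a smooth odd function $\psi$ supported in $[-1,1]$ with $\int_{-1}^0\psi=1$, and set
\begin{equation}\label{filter}
a_\delta(k)=\frac{\beta_0(k)}\delta\,\psi\Big(\frac{\varepsilon_{k+q_0}-\mu_*}\delta\Big).
\end{equation}
The kernels ${\cal K}_{a_\delta}$ are continuous and uniformly bounded, and ${\cal K}_{a_\delta}(q_0)\to1$.

For $q\ne q_0$, fact (T) shows that the function multiplying $a_\delta$ in (\ref{tail}) is continuous at all but finitely many points of the shadow curve. Since $\int\psi=0$, we get ${\cal K}_{a_\delta}(q)\to0$. Dominated convergence gives (\ref{inv}). \eop

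\subsection{Heavy atom configurations}

\subsubsection{Zero and low temperature: axial stripes}

Let $Q_1=(\pi,0)$ and $Q_2=(0,\pi)$. We count defects by the fraction $p$ of plaquette diagonals whose ends have equal occupation:
\begin{equation}
p=\int d(q)\,S(dq),\qquad d(q)=\tfrac12(1+\cos q_1\cos q_2).
\end{equation}
The only configurations without defects are the four axial stripes $\pm(-1)^{i_1}$ and $\pm(-1)^{i_2}$. The function $d$ vanishes only at $Q_1$ and $Q_2$, and does so quadratically.

\begin{theorem}\label{stripes}
There are $\delta,\eta_0,c>0$ such that, for $-2\le\mu\le-2+\delta$ and $|\eta|\le\eta_0$, every minimizer of ${\cal F}$ satisfies
\begin{equation}
p\le C\theta e^{-c/\theta}+o(1)\qquad(u\to0).
\end{equation}
The first term is absent at $T=0$. Moreover $|m|\le p$, and the weight of $S$ farther than $\rho$ from $\{Q_1,Q_2\}$ is at most $Cp/\rho^2$.
\end{theorem}

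At $\mu=-2$ the light density is $n_0\approx0.185$, so this phase is far from neutrality. We use the Luttinger--Tisza method \cite{LuTi}, which needs the global maximum of $\chi$. That the maximum moves along the zone boundary under doping is familiar from mean-field work \cite{Schulz}. Here we need a proof.

\begin{lemma}\label{max}
At $\mu=-2$, $\chi(Q_1)-\chi(q)\ge d(q)/400$ for all $q$.
\end{lemma}

\pf Let $I=2\pi^2\chi(q)$ and $I_0=2\pi^2\chi(Q_1)$. By symmetry assume $r_1\le r_2$. Put
\[
\gamma(r)=K\big(\tfrac{2+r}4\big),\qquad g(r)=\gamma(r)/\sqrt r .
\]
The function $\gamma$ is increasing and convex. The function $g$ is decreasing on $(0,1]$, because $K'/K\le1/(2(1-y))\le2$ for $y\le3/4$.

At $Q_1$ we have $r_1=\lambda$ and $r_2=1$, so $I_0=\int_0^1g$. The tabulated values are $\gamma(0)=K(\frac12)=1.85407\ldots$ and $\gamma(1)=K(\frac34)=2.15651\ldots$. Convexity gives
\[
I_0\le\tfrac43\gamma(0)+\tfrac23\gamma(1)<3.91 .
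\]

For general $q$, the variable $y$ in (\ref{ell}) increases with $r_2$, so $y\le(2+r_1)/4$. The integrand is thus at most $g(r_1)/\sqrt{r_2}$.

Both $r_j$ are nondecreasing in $\lambda$. Let $\lambda_0$ be the least $\lambda$ with $r_1+r_2\ge1$, and put $a=r_1(\lambda_0)$. For $\lambda\ge\lambda_0$ we have $r_1\ge\max(a,\lambda)$ and $r_2\ge\max(a,1-a)$. Hence
\begin{equation}\label{Ibound}
I\le\frac{I_0-\int_0^a[g(\lambda)-g(a)]\,d\lambda}{\sqrt{\max(a,1-a)}} .
\end{equation}

For $a\le\frac12$, the subtracted integral is at least $[2\gamma(0)-\gamma(\frac12)]\sqrt a$. By convexity this is at least $1.70\sqrt a$. Also $1-\sqrt{1-a}\le(\sqrt2-1)\sqrt a$. Therefore
\[
I_0-I\ge\big[1.70-3.91(\sqrt2-1)\big]\sqrt{\frac a{1-a}}\ge0.08\sqrt{\frac a{1-a}} .
\]
For $a\ge\frac12$ the right side of (\ref{Ibound}) decreases in $a$, so $I_0-I\ge0.08$.

Finally we compare $a$ with $d$, for $a\le\frac12$. From $\lambda_0\le a=r_1(\lambda_0)$ and $r_2(\lambda_0)\ge1-a$ we get
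\[
\sin^2\tfrac{q_1}2\ge1-a^2,\qquad\cos^2\tfrac{q_2}2\ge\frac{1-2a}{1-a^2}.
\]
So $d\le1-\sin^2\frac{q_1}2\cos^2\frac{q_2}2\le2a$. Since $d\le1$, in all cases $I_0-I\ge0.08\sqrt{d/2}\ge2\pi^2d/400$. \eop

For $\mu>-2$ the maximum need not stay at $Q_1$. The stripes remain locked there because $s$ takes only two values.

\begin{lemma}\label{lock}
There is $\delta>0$ such that, for $-2\le\mu\le-2+\delta$ and every $\nu$,
\[
\int[\chi_\mu(Q_1)-\chi_\mu(q)]\,S(dq)\ge p/1600 .
\]
\end{lemma}

\pf \emph{Step 1.} We claim that, near $Q_1$ and uniformly for $\mu\ge-2$ near $-2$,
\begin{equation}\label{quad}
\chi_\mu(q)\le\chi_\mu(Q_1)+C|q-Q_1|^2 .
\end{equation}
By (\ref{lind}), $\chi_\mu(q)$ is twice the principal-value integral of $(\varepsilon_{k+q}-\varepsilon_k)^{-1}$ over the Fermi sea. At $q=Q_1$ the denominator is $4\cos k_1$. For nearby $q$ and fixed $k_2$, it therefore has simple zeros near $k_1=\pm\pi/2$.

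Integration over $k_1$ leaves a line integral along the Fermi curve. Its integrand is smooth, except for a logarithm where the curve meets these zeros. This happens only near the two tips $(\pm\pi/2,0)$, where the curvature is nonzero. The Morse lemma with parameters gives
\[
\chi_\mu(q)=\text{smooth}-\sum_\pm\int w_\pm(t)\ln|t^2-z_\pm|\,dt .
\]
Here $w_\pm$ is smooth and compactly supported, with $w_\pm(0)>0$. Both $w_\pm$ and $z_\pm$ depend smoothly on $(q,\mu)$. At $q=Q_1$, $z_\pm$ has the sign of $\mu+2$.

For $z\ge0$ each integral equals $\int w(t)[\ln|t-\sqrt z|+\ln|t+\sqrt z|]\,dt$. This is a smooth even function of $\sqrt z$, so it extends to a smooth function of $z$ across zero. For small $z<0$ the true integral exceeds the extension by $2\pi w(0)\sqrt{|z|}+O(|z|)>0$.

Hence $\chi\le\tilde\chi$ for a smooth function $\tilde\chi(q,\mu)$, with equality where both $z_\pm\ge0$. For $\mu>-2$ the two functions agree near $Q_1$, about which $\chi$ is even. So $\nabla_q\tilde\chi(Q_1)=0$ for $\mu>-2$, and by continuity also at $\mu=-2$. This proves (\ref{quad}).

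\emph{Step 2.} We claim that, for small $\rho$,
\begin{equation}\label{bin}
\int_{|q-Q_1|\le\rho}|q-Q_1|^2\,S(dq)\le C\rho\,p .
\end{equation}
Put $A_i=\frac14(-1)^{i_1}(s_i-s_{i+e_1}+s_{i+e_2}-s_{i+e_1+e_2})$. Near zero, its spectral measure is at least half of $S$ shifted by $Q_1$. It takes equal values on adjacent defect-free plaquettes, so $\E|\nabla A|\le Cp$.

Let $F$ be a smooth low-pass filter whose symbol is one on $|q|\le\rho$, with $\|F\|_{\ell^1}\le C$ and $\|\nabla F\|_{\ell^1}\le C\rho$. The left side of (\ref{bin}) is at most
\[
C\,\E|\nabla F*A|^2\le C\,\|\nabla F*A\|_\infty\,\E|F*\nabla A|\le C\rho\,p.
\]

\emph{Step 3.} The same bounds hold at $Q_2$. Fix a small $\rho$. By Lemmas~\ref{cont} and~\ref{max}, for small $\delta$ the integrand in the lemma is at least $d/800$ outside the two discs of radius $\rho$. Inside them, (\ref{quad}) shows that it is at least $d/800-C|q-Q_j|^2$. By (\ref{bin}) the integral is at least $(1/800-C\rho)p$. \eop

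\noindent\emph{Proof of Theorem~\ref{stripes}.} Averaging $s$ over the two diagonals of a plaquette gives $|m|\le p$.

The products $s_is_j$ along one diagonal direction determine the configuration up to boundary values. Applying this to both directions and using concavity gives $\sigma\le\sigma_2(p)$.

Compare a minimizer with the translation average of a stripe, which has $m=\sigma=0$ and $S=\delta_{Q_1}$. Theorem~\ref{pair} and Lemma~\ref{lock} give
\[
\big(\tfrac1{3200}-|\eta|\big)p\le\theta\sigma_2(p)+o(1).
\]
Take $\eta_0=1/6400$ and use (\ref{ent}) with $y=\eta_0/2\theta$. This gives the bound on $p$. The last assertion follows from $d(q)\ge c\,{\rm dist}(q,\{Q_1,Q_2\})^2$. \eop

Now take a harmonic trap with $-2<\mu_*<-2+\delta$. The set $|\eta|\le\eta_0$ is a ring of area $(4\pi\eta_0/\kappa^h+o(1))u^2$, and it is striped. If $T/u^2\to0$, the symmetry of the trap gives
\[
{\cal S}_*(\{Q_1\})={\cal S}_*(\{Q_2\})\ge2\pi\eta_0/\kappa^h .
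\]
By Lemma~\ref{ring}, these peaks carry a finite fraction of the non-forward intensity. By Theorem~\ref{tof}, they can be read from $n(k)$ when $\mu^l<\mu_*+4$.

In a flat box in the stripe region, again with $T/u^2\to0$, Eq.~(\ref{tail}) becomes
\begin{equation}
n(k)\simeq\frac{U^2}{128}\sum_{j=1,2}\frac{\Theta(\mu_*-\varepsilon_{k+Q_j})}{\cos^2k_j}\qquad(\varepsilon_k>\mu_*).
\end{equation}

\subsubsection{Finite temperatures: thermometry}

Consider a shallow trap with any $\mu_*\in(-4,0)$, and put $\beta=u^2/T$. From a single realization, form
\begin{equation}
X=\frac12\int\chi_{\mu_*}(q)\,{\cal S}_L(dq)-\frac1N\sum_i\eta_*(i/L)\,s_i .
\end{equation}
This needs only the Bragg image and the coarse density profile. The calibration function involves only a classical Ising model:
\begin{equation}
\Psi(\beta)=\int dx\,\max_\nu\Big[\sigma+\beta\Big(\frac12\int\chi_{\mu_*}\,dS-\eta_*(x)\,m\Big)\Big].
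\end{equation}

\begin{theorem}\label{thermo}
(a) $\Psi$ is strictly convex on $\beta>0$. Let $\hat\beta$ maximize $\beta X-\Psi(\beta)$. For every $\epsilon>0$, for small $u$ and then large $L$, the probability that $|\hat\beta-\beta|>\epsilon$ is at most $e^{-cN}$.

(b) Let $\beta_1\ne\beta_2$, with $\Psi$ differentiable at $\beta_1$; this excludes at most countably many values. Put
\[
{\cal D}=\Psi(\beta_2)-\Psi(\beta_1)-(\beta_2-\beta_1)\Psi'(\beta_1)>0 .
\]
Take any quantum measurement on both species that accepts $\beta_1$, when it is true, with probability tending to one. When $\beta_2$ is true, this measurement accepts $\beta_1$ with probability at least $e^{-N({\cal D}+o(1))}$. Threshold tests on $X$ attain this exponent.
\end{theorem}

\pf We first prove strict convexity, using an idea of Chatterjee \cite{Chatterjee}. Fix $\eta=\eta_*(x)$. On a torus, let $W$ be the convolution matrix with symbol $\chi$, with its diagonal removed. Then $\|W\|\le C$. Put
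\[
{\cal E}=\tfrac12s\cdot Ws-\eta\sum_is_i,\qquad\ell=Ws-\eta,
\]
and weight configurations by $e^{\beta{\cal E}}$. Up to a term linear in $\beta$, the integrand of $\Psi$ is the limit of $N^{-1}\ln\sum_se^{\beta{\cal E}}$. This follows by approximating $\chi$ uniformly with trigonometric polynomials. It therefore suffices to show ${\rm Var}\,{\cal E}\ge cN$, locally uniformly in $\beta$ and $\eta$.

The conditional mean of $s_i$ is $\tanh\beta\ell_i$. So
\[
Y=\sum_i\ell_i(s_i-\tanh\beta\ell_i)
\]
has mean zero for every $\beta$. Differentiating in $\beta$ gives
\[
{\rm Cov}(Y,{\cal E})=\sum_i\E\,\ell_i^2\,{\rm sech}^2\beta\ell_i .
\]

By Lemma~\ref{cont}, $W$ has a nonzero coupling at some displacement $r$. A trial state of Markov chains along $r$, with small correlation $t$, gains energy of order $t$ and loses entropy of order $t^2$. Hence $\ln\sum_se^{\beta{\cal E}}\ge N(\ln2+c)$, and convexity gives $\E{\cal E}\ge cN$.

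We also have $\E{\cal E}\le\frac12(1+\beta|\eta|)\sum_i\E|\ell_i|$ and $\sum_i\ell_i^2\le CN$. So on average a positive fraction of the $|\ell_i|$ lie in a fixed compact subset of $(0,\infty)$. Thus ${\rm Cov}(Y,{\cal E})\ge cN$.

Let $Y^{(i)}$ be $Y$ with $s_i$ set to zero, and let $\varphi(\ell)=\ell\tanh\beta\ell$. Taylor's formula and $\sum_jW_{ij}^2\le C$ give
\[
|Y-Y^{(i)}|\le2|\ell_i|+|(W\varphi'(\ell))_i|+C.
\]
Neither $Y^{(i)}$ nor $\ell_i$ depends on $s_i$, so
\[
\E Y^2=\sum_i\E\,\ell_i(s_i-\tanh\beta\ell_i)(Y-Y^{(i)})\le CN .
\]
The Cauchy--Schwarz inequality now gives ${\rm Var}\,{\cal E}\ge cN$.

We return to the mixture, with partition function $Z$. The variable $X$ is a uniform limit of averages of local functions. Equation~(\ref{lda}) and Theorem~\ref{pair} therefore give, for $t>-\beta$,
\begin{equation}\label{gen}
\frac1N\ln Z(\beta)=-\beta E_0+\Psi(\beta)+o(1),\qquad
\frac1N\ln\langle e^{tNX}\rangle=\Psi(\beta+t)-\Psi(\beta)+o(1),
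\end{equation}
where $E_0$ does not depend on $\beta$. By the exponential Chebyshev inequality, $X$ lies in any given neighborhood of $[\Psi'(\beta-),\Psi'(\beta+)]$, except with probability $e^{-cN}$. Strict convexity turns this into (a).

For (b), the relative entropy of the two full Gibbs states is
\[
\ln Z(\beta_2)-\ln Z(\beta_1)-(\beta_2-\beta_1)\,\partial_\beta\ln Z(\beta_1).
\]
By (\ref{gen}) and convexity, it equals $N({\cal D}+o(1))$. Relative entropy cannot increase under measurement. It is thus at least $P_1\ln(1/P_2)-\ln2$, where $P_j$ is the acceptance probability at $\beta_j$. This proves the lower bound.

Conversely, suppose $\beta_2>\beta_1$, and accept when $X<\Psi'(\beta_1)+\epsilon$. Then $P_1\to1$. Taking $\beta=\beta_2$ and $t=\beta_1-\beta_2$ in (\ref{gen}) gives
\[
P_2\le e^{-N[{\cal D}-(\beta_2-\beta_1)\epsilon-o(1)]}.
\]
Let $\epsilon\to0$. The case $\beta_2<\beta_1$ is symmetric. \eop

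\section{Summary}

We have analyzed time-of-flight imaging and Bragg scattering for light--heavy mixtures at weak coupling, with no restriction on the heavy-atom configurations. The Lindhard pair interaction controls the free energy down to zero temperature.

The trap dominates the bulk of the momentum distribution, as found in Ref.~\cite{MLWF}, but it does not erase the order. Beyond the largest local Fermi sea, $n(k)$ is an explicit transform of the Bragg pattern. The jump across a shadow Fermi curve gives the weight of the corresponding peak.

Axial stripes occupy an open region of the phase diagram at temperatures of order $U^2$ and below. In a harmonic trap they form a ring. In a shallow trap, weighting the Bragg intensity by the Lindhard function gives a thermometer whose error exponent no other measurement can improve, including site-resolved imaging.

All of these statements are asymptotic. We have no rate for the $o(1)$ terms and have not optimized the constants, so the theorems make no quantitative claim about the values $U=1$ and $U=5$ simulated in Ref.~\cite{MLWF}. Theorem~\ref{stripes} controls the defect density and the intensity near the peaks; it does not establish infinite-range order at fixed $U$. The time-of-flight signal is small, of order $U^2$ per site in a shallow trap and $U^4$ in a harmonic one, and we have assumed ideal detection throughout.

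\begin{thebibliography}{99}
\bibitem{MLWF} M. M. Ma\'ska, R. Lema\'nski, C. J. Williams, and J. K. Freericks, arXiv:1102.5738.
\bibitem{FK} L. M. Falicov and J. C. Kimball, Phys. Rev. Lett. {\bf 22}, 997 (1969).
\bibitem{KL} T. Kennedy and E. H. Lieb, Physica A {\bf 138}, 320 (1986).
\bibitem{Kennedy} T. Kennedy, Rev. Math. Phys. {\bf 6}, 901 (1994); K. Haller and T. Kennedy, arXiv:cond-mat/0004104.
\bibitem{FLU} J. K. Freericks, E. H. Lieb, and D. Ueltschi, Phys. Rev. Lett. {\bf 88}, 106401 (2002).
\bibitem{LFB} G. I. Watson and R. Lema\'nski, J. Phys.: Condens. Matter {\bf 7}, 9521 (1995); R. Lema\'nski, J. K. Freericks, and G. Banach, arXiv:cond-mat/0204503 and cond-mat/0307186.
\bibitem{DJ} V. Derzhko and J. J\c{e}drzejewski, arXiv:cond-mat/0409044 and cond-mat/0509698.
\bibitem{FGM} J. K. Freericks and L. M. Falicov, Phys. Rev. B {\bf 41}, 2163 (1990); J. K. Freericks, Ch. Gruber, and N. Macris, arXiv:cond-mat/9602042.
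\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Duke Math. J. {\bf 162}, 435 (2013), arXiv:1108.4246. The estimate of the diagonal blocks uses a method of M. Rumin, Duke Math. J. {\bf 160}, 567 (2011).
\bibitem{ADL} E. Altman, E. Demler, and M. D. Lukin, Phys. Rev. A {\bf 70}, 013603 (2004).
\bibitem{KS} A. P. Kampf and J. R. Schrieffer, Phys. Rev. B {\bf 42}, 7967 (1990).
\bibitem{BB} J. K. Block and G. M. Bruun, arXiv:1404.5622.
\bibitem{Israel} R. B. Israel, {\it Convexity in the Theory of Lattice Gases} (Princeton University Press, 1979).
\bibitem{NM} A. Neumayr and W. Metzner, Phys. Rev. B {\bf 58}, 15449 (1998).
\bibitem{LuTi} J. M. Luttinger and L. Tisza, Phys. Rev. {\bf 70}, 954 (1946).
\bibitem{Schulz} H. J. Schulz, Phys. Rev. Lett. {\bf 64}, 1445 (1990).
\bibitem{Chatterjee} S. Chatterjee, Ann. Statist. {\bf 35}, 1931 (2007), arXiv:math/0604634.
\end{thebibliography}

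\end{document}
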